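# Fourier orthogonal projections from the Harper operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Walters' theorem that the rotation algebra $A_\theta$ contains a flip-invariant projection of trace $\theta$ orthogonal to its Fourier transform. The proof covers all $0<\theta<\frac12$, rational or irrational, and this range is optimal. It uses a Powers–Rieffel projection and the positive part of the Harper operator, and needs no bimodules, Theta functions, K-theory or spectral gaps.

## §1. Introduction

For $0<\theta<1$, the rotation algebra $A_\theta$ is the universal C\*-algebra on two unitaries with $VU=e^{2\pi i\theta}UV$. We write $\tau$ for its canonical trace and $\sigma$ for its Fourier automorphism, $\sigma(U)=V$, $\sigma(V)=U^{-1}$. The automorphism $\sigma^2$ is the flip. Motivated by Elliott's problem of finding a $\sigma$-invariant inductive limit decomposition of $A_\theta$, Walters [9, Theorem 1.1] proved the following theorem for $0<\theta<0.2345$. Our purpose is to give an elementary proof.

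**Theorem 1.1.** *For every $0<\theta<\frac12$, the algebra $A_\theta$ contains a projection $e$ with*
$$\tau(e)=\theta,\qquad e\,\sigma(e)=0,\qquad \sigma^2(e)=e .$$
*Thus $e+\sigma(e)$ is a $\sigma$-invariant projection of trace $2\theta$.*

Walters' Corollary 1.2 then extends to the larger interval, by his argument.

**Corollary 1.2.** *Let $0<\theta<1$ and $m,n,k\in\mathbb Z$. If $\alpha=(m^2+n^2)\theta+k$ lies in $(0,\frac12)$, then $A_\theta$ contains a flip-invariant projection $e$ of trace $\alpha$ with $e\sigma(e)=0$.*

*Proof.* The unitaries $U_1=e^{\pi imn\theta}U^nV^m$ and $V_1=\sigma(U_1)$ satisfy $V_1U_1=e^{2\pi i\alpha}U_1V_1$ and $\sigma(V_1)=U_1^{-1}$. They define a homomorphism $A_\alpha\to A_\theta$ intertwining the Fourier automorphisms. It preserves the canonical trace because $(n,m)$ and $(-m,n)$ are linearly independent. Apply Theorem 1.1 to $A_\alpha$. ∎

The proof in [9] follows Boca [1] in using Rieffel's equivalence bimodule [7]. Orthogonality comes from the zeros of a Theta function, and an operator-valued Theta series is then shown to be invertible by numerical estimates. That auxiliary result [9, Theorem 1.3] is neither used nor reproved here.

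For irrational $\theta$, Walters later realized every trace in $(\mathbb Z+\mathbb Z\theta)\cap(0,\frac12)$ [11, §5], so in that case the two statements above are known. His argument starts from the projections with four orthogonal $\sigma$-translates constructed in [10]. It combines them using cancellation and the order on $K_0$ of the fixed point algebra, and then passes to a flip-invariant subprojection.

We work instead with the element
$$H=U+U^*-V-V^*,\qquad \sigma(H)=-H. \tag{1.1}$$
Up to the sign of $V$, this is the Harper operator, and its symmetry is the familiar Aubry–André duality (see the introduction of [1]). A spectral projection of $H$ would prove Theorem 1.1 once the appropriate spectral gap is known to be open. Results of that kind are substantial: see [3] for rational $\theta$ and the preprint [2] for irrational $\theta$. The following general observation replaces the gap by a one-sided inequality.

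**Theorem 1.3.** *Let $\sigma$ be an automorphism of a C\*-algebra $A$, and let $H\in A$ be self-adjoint with $\sigma(H)=-H$. Suppose that $p\in A$ is a projection with $\sigma^2(p)=p$ and $pHp\ge cp$ for some $c>0$. Then there is a partial isometry $v\in A$ with $\sigma^2(v)=v$ and $v^*v=p$ such that $e=vv^*$ satisfies $e\sigma(e)=0$.*

In §3 we check that a suitably placed Powers–Rieffel projection satisfies these hypotheses. In §4 we prove Theorem 1.3 and deduce Theorem 1.1. We also show that $e$ can be chosen smooth, as it is in [9], and that the bound $\frac12$ is sharp.

*Remark.* The ingredients are classical. The projection of §3 is of the type introduced in [6], and flip-invariant versions appear in [8]. Its description by a single function on the line is in the spirit of Elliott and Lin [5], and the normalization (3.1) is that of Daubechies, Grossmann and Meyer [4]. The partial isometry comes from an ordinary polar decomposition. What this note adds is the inequality $pHp\ge cp$ and its use together with (1.1).

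## §2. Preliminaries

The canonical trace is given by $\tau(1)=1$ and $\tau(U^mV^n)=0$ for $(m,n)\ne(0,0)$. We use the standard fact that it is faithful.

For $x\in\mathbb R$, let $\pi_x$ be the representation of $A_\theta$ on $\ell^2(\mathbb Z)$ defined by
$$(\pi_x(U)\xi)(n)=e^{2\pi i(x+n\theta)}\xi(n),\qquad (\pi_x(V)\xi)(n)=\xi(n+1).$$
Checking on monomials gives $\tau(y)=\int_0^1\langle\pi_x(y)\delta_0,\delta_0\rangle\,dx$, so $\bigoplus_x\pi_x$ is faithful. Hence an identity or inequality holds in $A_\theta$ as soon as it holds in every $\pi_x$.

## §3. A Powers–Rieffel projection

**Theorem 3.1.** *Let $0<\theta<\frac12$ and let $H$ be as in (1.1). There is a flip-invariant projection $p\in A_\theta$ of trace $\theta$ such that $pHp\ge cp$ for some $c>0$.*

*Proof.* Fix $a$ with $\frac\theta2<a<\min(\theta,\frac14)$. Choose a smooth even function $w\ge0$ on $\mathbb R$, vanishing outside $(-a,a)$, such that
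$$\sum_{n\in\mathbb Z}w(t+n\theta)^2=1\qquad(t\in\mathbb R). \tag{3.1}$$
For example, take a smooth even $w_0$ that is positive on $(-a,a)$ and zero elsewhere, and divide it by $\big(\sum_n w_0(t+n\theta)^2\big)^{1/2}$. This denominator is positive because $2a>\theta$.

Regard $\tilde w(t)=\sum_{k\in\mathbb Z}w(t+k)$ as a function of $e^{2\pi it}$, and let $W$ be this function applied to $U$. Put
$$p=W(1-V-V^*)W .$$
Since $w$ is even, $\sigma^2(p)=p$. Also $\tau(p)=\tau(W^2)=\int_{\mathbb R}w^2=\theta$, where the last equality follows by integrating (3.1) over $[0,\theta]$.

Now fix $x$, and for $k\in\mathbb Z$ define
$$\xi_k(n)=(-1)^n\,w(x+n\theta+k).$$
By (3.1), these are unit vectors in $\ell^2(\mathbb Z)$. If $\xi_j(m)\xi_k(n)\neq0$, then $|(m-n)\theta+j-k|<2a$. As $2a<2\theta$ and $2a+\theta<1$, it follows that
$$\text{whenever }\ \xi_j(m)\xi_k(n)\ne0:\qquad j=k\iff|m-n|\le1. \tag{3.2}$$
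In particular, the $\xi_k$ are orthonormal. The $(m,n)$ entry of $\pi_x(p)$ is zero if $|m-n|>1$, and otherwise it is
$$(-1)^{m+n}\,\tilde w(x+m\theta)\,\tilde w(x+n\theta)=\sum_{j,k}\xi_j(m)\xi_k(n).$$
By (3.2), the entry equals $\sum_k\xi_k(m)\xi_k(n)$ in both cases. So $\pi_x(p)$ is the orthogonal projection onto the closed span of the $\xi_k$.

The matrix $\pi_x(H)$ is tridiagonal, so (3.2) also gives $\langle\pi_x(H)\xi_j,\xi_k\rangle=0$ for $j\ne k$. Finally,
$$\langle\pi_x(H)\xi_k,\xi_k\rangle=2\sum_n\cos\big(2\pi(x+n\theta)\big)\,\xi_k(n)^2-2\sum_n\xi_k(n)\xi_k(n+1)\ \ge\ 2\cos2\pi a .$$
Indeed, $|x+n\theta+k|<a$ wherever $\xi_k(n)\neq0$, and the alternating sign makes $\xi_k(n)\xi_k(n+1)\le0$.

Since $x$ was arbitrary, $p$ is a projection and $pHp\ge cp$ with $c=2\cos2\pi a$. This constant is positive because $a<\frac14$. ∎

## §4. The positive part of $H$

*Proof of Theorem 1.3.* Let $\varphi(t)=\sqrt{\max(t,0)}$ and $h=\varphi(H)$. Then $\sigma(h)=\varphi(-H)$, so
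$$h\,\sigma(h)=0,\qquad\sigma^2(h)=h .$$
Since $h^2\ge H$, the element $b=ph^2p$ satisfies $b\ge cp$, and is therefore invertible in $pAp$. Taking inverses in $pAp$, put
$$v=hb^{-1/2},\qquad e=vv^*=hb^{-1}h .$$
Then $v^*v=b^{-1/2}\,b\,b^{-1/2}=p$, and $\sigma^2$ fixes $v$ because it fixes $h$ and $p$. Lastly, $e\sigma(e)=hb^{-1}\,h\sigma(h)\,\sigma(b^{-1}h)=0$. ∎

*Proof of Theorem 1.1.* Apply Theorem 1.3 to the element (1.1) and the projection of Theorem 3.1. The projection $e=vv^*$ is flip-invariant and orthogonal to $\sigma(e)$, and $\tau(e)=\tau(v^*v)=\theta$. ∎

The proof of the main theorem is now complete. We end with three complements.

*Remark (smoothness).* One can choose $v$, and hence $e$, in the algebra $A_\theta^\infty$ of series $\sum c_{mn}U^mV^n$ with rapidly decreasing coefficients.

Recall that $\psi(y)\in A_\theta^\infty$ whenever $y=y^*\in A_\theta^\infty$ and $\psi$ is smooth near the spectrum of $y$. To see this, take $\psi\in C_c^\infty(\mathbb R)$ and write $\psi(y)=\int\hat\psi(s)e^{2\pi isy}\,ds$. By Duhamel's formula, each iterated canonical derivative of $e^{2\pi isy}$ grows at most polynomially in $s$, so one may differentiate under the integral.

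Now replace $\varphi$ by a smooth real function that vanishes for $t\le0$ and equals $\sqrt t$ for $t\ge c/2$. Then $h^2\ge H-\frac c2$, so $b\ge\frac c2p$, and the rest of the proof is unchanged. The elements $p$, $h$ and $v=hp(b+1-p)^{-1/2}$ all lie in $A_\theta^\infty$.

*Remark (sharpness).* The conclusion of Theorem 1.1 fails for $\frac12\le\theta<1$. Since $\tau(e+\sigma(e))\le1$, only $\theta=\frac12$ needs attention. In that case faithfulness of $\tau$ would give $e+\sigma(e)=1$.

Let $\mathbf i,\mathbf j,\mathbf k\in M_2(\mathbb C)$ be the quaternion units, and represent $A_{1/2}$ by $\rho(U)=\mathbf i$, $\rho(V)=\mathbf j$. The unitary $z=(1+\mathbf k)/\sqrt2$ satisfies $\rho(\sigma(y))=z\rho(y)z^*$ for all $y$. By flip invariance, $\rho(e)$ commutes with $z^2=\mathbf k$, hence with $z$. Therefore $2\rho(e)=\rho(e+\sigma(e))=1$, which is impossible for a projection.

Walters derives his projection from an even Schwartz function [9, Theorem 3.1]. Our argument recovers that statement too, on a larger interval. Put $\beta=\theta^{-1/2}$ and $(T_{jk}f)(t)=e^{2\pi ij\beta t}f(t+k\beta)$. Write $\mathcal Ff(s)=\hat f(s)=\int f(t)e^{-2\pi ist}\,dt$.

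**Proposition 4.1.** *For $0<\theta<\frac13$, there is an even Schwartz function $f$ such that, in $L^2(\mathbb R)$,*
$$\langle T_{jk}f,f\rangle=\delta_{j0}\delta_{k0},\qquad\langle T_{jk}\hat f,f\rangle=0\qquad(j,k\in\mathbb Z).$$
*In the notation of [9], this says that $\langle f,f\rangle_{D^\perp}=1$ and $\langle f,\hat f\rangle_{D^\perp}=0$.*

*Proof.* Repeat §3 with the additional condition $a<\frac16$, with $p=W(1+V+V^*)W$, and without the sign $(-1)^n$ in $\xi_k$. Each $\xi_k$ has at most two nonzero entries, so $2\sum_n\xi_k(n)\xi_k(n+1)\le1$. Thus $pHp\ge cp$ with $c=2\cos2\pi a-1>0$, and we obtain smooth $v$ and $e$ as above.

Let $A_\theta$ act on $L^2(\mathbb R)$ by
$$(U\eta)(t)=e^{2\pi i\sqrt\theta\,t}\eta(t),\qquad(V\eta)(t)=\eta(t+\sqrt\theta).$$
This action commutes with every $T_{jk}$ and satisfies $\mathcal Fy=\sigma^{-1}(y)\mathcal F$. Put $g(t)=\theta^{-1/4}w(\sqrt\theta\,t)$. Along a progression $t+\sqrt\theta\,\mathbb Z$, the element $p$ acts as $\pi_x(p)$ with $x=\sqrt\theta\,t$, and $g$ restricts to $\theta^{-1/4}\xi_0$. Hence $pg=g$. The support condition on $w$ and (3.1) give
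$$\langle T_{jk}g,g\rangle=\frac1\theta\int_{\mathbb R}e^{2\pi ijs/\theta}\,w(s+k)\,w(s)\,ds=\delta_{j0}\delta_{k0}.$$

Set $f=vg$. It is a Schwartz function because $v$ is smooth, and it is even because $v$ commutes with $\mathcal F^2$. Since $v^*vg=g$, we have $\langle T_{jk}f,f\rangle=\langle T_{jk}g,g\rangle$. Finally, $f=ef$, so $\hat f=\sigma^{-1}(e)\hat f=\sigma(e)\hat f$. Thus $T_{jk}\hat f$ lies in the range of $\sigma(e)$, which is orthogonal to $f$. ∎
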